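\documentclass[letterpaper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Directional maximal inequality along the primes]{An elementary proof of the directional maximal inequality along the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $\ell^2(\Z^2)$ bound of Cladek, Durcik, Krause and Madrid for the maximal operator formed from long averages along prime multiples of $N$ lattice vectors. The bound $O_\epsilon(N^\epsilon)$ is obtained for an explicit set of vectors with equally spaced slopes. A sieve majorant reduces the problem to averages along the integers, and these are estimated by counting intersections of arithmetic progressions.
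\end{abstract}

\maketitle

\section{Introduction}

The maximal operator that averages a function on $\R^2$ over segments in $N\geq 2$ prescribed directions has $L^2$ norm $O(\log N)$. This is due to Str\"omberg \cite{St} for equally spaced directions and to Katz \cite{Katz} in general. On the lattice $\Z^2$, short averages alone can make the norm as large as $N^{1/2}$. Cladek and Krause \cite{CK} therefore proposed to keep only the long averages, and to look for sets of $N$ vectors of comparable length for which the norm drops to $O_\epsilon(N^\epsilon)$.

Cladek, Durcik, Krause and Madrid \cite{CDKM} took up the same question for the set $\mathbb{P}$ of primes. Fix a bounded, compactly supported function $\phi$ on $\R$, such as a smooth bump. For a finite set $V\subseteq\Z^2$ and an integer $k$, put
\[
A^{\mathbb{P}}_{V,k}f(x)=\max_{v\in V}\Big|\sum_{p\in\mathbb{P}}f(x-pv)\,2^{-k}\phi(2^{-k}p)\log p\Big|.
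\]
We prove their main theorem in the following explicit form.

\begin{theorem}\label{main}
For every $\epsilon>0$ there are constants $C_1=C_1(\epsilon)$ and $C_\epsilon=C(\epsilon,\phi)$ with the following property. Let $N\geq1$ be an integer, let $A\geq N$, and set
\[
V=\big\{\lceil A/N\rceil\,(N,j):\ j=1,\dots,N\big\}.
\]
Then $V$ consists of $N$ pairwise non-parallel vectors in $\{x\in\Z^2:A\leq|x|\leq3A\}$, and
\[
\Big\|\sup_{k\geq k_V}A^{\mathbb{P}}_{V,k}f\Big\|_{\ell^2(\Z^2)}\leq C_\epsilon N^\epsilon\|f\|_{\ell^2(\Z^2)}
\qquad\text{whenever } k_V\geq C_1\log_2N.
\]
\end{theorem}

This contains \cite[Theorem 1]{CDKM}, which asks for some set of $N$ lattice points in $\{A/100\leq|x|\leq100A\}$ under the stronger hypotheses $A\geq N^{C_0(\epsilon)}$ and $k_V\geq N^{C_1}$.

The argument in \cite{CDKM} combines the circle method for the primes \cite{MTZK}, Bourgain's transference lemma, Katz's theorem, and an incidence estimate from \cite{CK} for vectors with prescribed prime factorizations. We use none of these. Since only an upper bound is wanted, we replace the primes by a sieve majorant that is exactly a finite combination of Ramanujan sums. Large denominators are then handled by Plancherel's theorem. For small denominators we take absolute values and arrive at averages along the integers. To bound these we compute a second moment, which reduces the problem to a count involving progressions in $\Z$.

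There is also a reason other than brevity to avoid the incidence estimate. As stated in Lemma~4 of the arXiv version of \cite{CDKM}, it implies that each $\beta\in\T^2$ with $|\beta|\geq A^{-2}$ satisfies $v\cdot\beta\in\Z$ for only $O_\epsilon(N^\epsilon)$ vectors $v\in V$. This cannot hold for $\epsilon<1$ and large $N$. Indeed, for integers $a,b$ one of $a$, $b$, $a+b$ is even, so one of the points $(\frac12,0)$, $(0,\frac12)$, $(\frac12,\frac12)$ has $v\cdot\beta\in\Z$ for at least $N/3$ of the vectors. Our proof needs no bound for such overlaps.

Several of the ideas below are borrowed. Maximal inequalities along the primes originate with Bourgain \cite{Bou1} and Wierdl \cite{Wi}, and our treatment of large denominators is the orthogonality argument of \cite[Section 2.1]{CDKM}. The majorant is Selberg's sieve, used as an enveloping sieve in the manner of Ramar\'e and Ruzsa \cite{RR} and Green and Tao \cite{GT}. In particular Lemma~\ref{sieve} is known (compare \cite[Proposition 3.1]{GT}), and we prove it for completeness. The second moment computation is modelled on Euclidean $TT^*$ arguments \cite{Cor,Katz,BO}; see \cite{HW} for a version over $\Z/N\Z$. It was noted in \cite{CK} that such arguments meet an obstacle on $\Z^2$, where non-parallel lines often miss each other. Lemma~\ref{count} is what overcomes it. Its proof joins the familiar device of singling out the smallest scale in a high moment to a divisor count, similar to the one behind the moment bounds for truncated divisor functions in \cite{Bou2} and \cite[Section 4]{GT}.

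We make no claim about arbitrary sets of vectors, or about the polynomial averages studied in \cite{CK}.

\section{Proof of Theorem \ref{main}}

The assertions about $V$ follow from $A\leq N\lceil A/N\rceil\leq2A$. For the inequality, fix an integer $r\geq\max(3,3/\epsilon)$ and take $C_1=2r$. Constants implied by $\lesssim$ depend only on $r$ and $\phi$, unless a subscript indicates otherwise. We abbreviate $\ell^t$ norms to $\|\cdot\|_t$, and write $e(t)=e^{2\pi it}$ and $\widehat f(\beta)=\sum_xf(x)e(-x\cdot\beta)$, with the analogous convention on $\R$.

Let $\mu$, $\varphi$ and $\tau$ be the M\"obius, totient and divisor functions. We use the divisor bound $\tau(q)\lesssim_\delta q^\delta$, valid for all $\delta>0$, and the classical formula for the Ramanujan sum
\begin{equation}\label{ramanujan}
c_q(n):=\sum_{\substack{1\leq a\leq q\\ \gcd(a,q)=1}}e(an/q)=\sum_{d\mid\gcd(q,n)}d\,\mu(q/d),
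\end{equation}
which shows in particular that $c_q(n)$ is multiplicative in $q$.

For a finite set $W\subseteq\Z^2\setminus\{0\}$ define
\[
M_Wf(x)=\max_{v\in W}\,\sup_{L\geq N^r}\frac1L\sum_{|n|\leq L}|f(x+nv)|,
\]
where $L$ is real, and write $M_v=M_{\{v\}}$. The Hardy--Littlewood maximal theorem on $\Z$, applied on each coset of $\Z v$, shows that $M_v$ is of weak type $(1,1)$ and bounded on $\ell^2$ and $\ell^r$, uniformly in $v$.

The proof rests on two lemmas, established in Appendices \ref{app:sieve} and \ref{app:integers}.

\begin{lemma}\label{sieve}
For every $R\geq1$ there is a function $\nu_R:\Z\to[0,\infty)$ such that $\nu_R(p)\geq\log R$ for all primes $p>R$, and
\[
\nu_R=\sum_{q\leq R^2}w_R(q)\,c_q\qquad\text{with}\qquad|w_R(q)|\leq\frac{\tau(q)^3}{q}.
\]
\end{lemma}

\begin{lemma}\label{integers}
If $a,b$ are positive integers and $W=\{(a,bj):j=1,\dots,N\}$, then
\[
\|M_Wf\|_2\lesssim N^{2/r}\|f\|_2.
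\]
\end{lemma}

We may assume $f\geq0$. Choose an integer $c\geq0$ such that $\phi$ is supported in $[-2^c,2^c]$. Writing $L=2^{k+c}$, we have
\[
\sup_{k\geq k_V}A^{\mathbb{P}}_{V,k}f(x)\lesssim\max_{v\in V}\,\sup_{L\geq N^{2r}}\frac{\log L}{L}\sum_{p\leq L}f(x-pv).
\]
Here and in the rest of this section $L$ runs over powers of two. By the triangle inequality, the primes $p\leq L^{1/4}$ contribute at most
\[
N\sum_{L\geq N^{2r}}L^{-3/4}(\log L)\,\|f\|_2\lesssim\|f\|_2
\]
to the $\ell^2$ norm of the right-hand side.

Fix a Schwartz function $\psi\geq0$ with $\psi\geq1$ on $[-1,1]$ and $\widehat\psi$ supported in $[-\frac18,\frac18]$. A large multiple of $\widehat\eta^{\,2}$ will do, where $\eta\geq0$ is an even bump supported in $[-\frac1{16},\frac1{16}]$. Put $\psi_t(n)=t^{-1}\psi(n/t)$. With $R=L^{1/4}$, the non-negative function $4\nu_R\psi_L$ is at least $L^{-1}\log L$ at every prime in $(R,L]$. We insert this majorant and expand $\nu_R$ by Lemma~\ref{sieve}, noting that only denominators with $q^2\leq L$ occur. This leads to the operators
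\[
T_{q,v}f(x)=\sup_{L\geq\max(N^{2r},\,q^2)}\Big|\sum_{n\in\Z}c_q(n)\psi_L(n)f(x-nv)\Big|,
\qquad T_qf=\max_{v\in V}T_{q,v}f,
\]
and reduces the theorem to the estimate
\begin{equation}\label{goal}
\sum_{q\geq1}\frac{\tau(q)^3}{q}\|T_qf\|_2\lesssim N^{3/r}\|f\|_2.
\end{equation}

One pointwise bound serves for all $q$. By \eqref{ramanujan} and the identity $d\,\psi_L(dn)=\psi_{L/d}(n)$, every $g\in\ell^2(\Z^2)$ satisfies
\[
\Big|\sum_nc_q(n)\psi_L(n)g(x-nv)\Big|\leq\sum_{d\mid q}\sum_n\psi_{L/d}(n)\,|g(x-ndv)|.
\]
For the scales in $T_{q,v}$ we have $L/d\geq L^{1/2}\geq N^r$. Since $\psi\lesssim\sum_{s\geq0}4^{-s}\one_{[-2^s,2^s]}$, it follows that
\begin{equation}\label{pointwise}
T_{q,v}g\lesssim\sum_{d\mid q}M_{dv}g.
\end{equation}
We now split the sum in \eqref{goal} at $q=N$.

\subsection{Large denominator terms $q\geq N$}
Let $Q=2^sN$ with $s\geq0$ an integer, and let $Q\leq q<2Q$. By Poisson summation, the convolution at scale $L$ in $T_{q,v}$ has the multiplier
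\[
\sum_{a\in\Z:\ \gcd(a,q)=1}\widehat\psi\big(L(v\cdot\beta-a/q)\big).
\]
As $L\geq Q^2$, this vanishes unless $v\cdot\beta$ lies in the set $\Omega_q$ of reals within $1/(8Q^2)$ of a reduced fraction with denominator $q$. Distinct fractions with denominators below $2Q$ are more than $1/(4Q^2)$ apart, so these sets are disjoint for $Q\leq q<2Q$.

Define $f_{q,v}$ by $\widehat{f_{q,v}}(\beta)=\one_{\Omega_q}(v\cdot\beta)\widehat f(\beta)$. Then $T_{q,v}f=T_{q,v}f_{q,v}$, and \eqref{pointwise} gives $\|T_{q,v}f\|_2\lesssim\tau(q)\|f_{q,v}\|_2$. By Plancherel's theorem,
\[
\sum_{Q\leq q<2Q}\frac{\|T_qf\|_2^2}{\tau(q)^2}\lesssim\sum_{v\in V}\,\sum_{Q\leq q<2Q}\|f_{q,v}\|_2^2\leq N\|f\|_2^2.
\]
The Cauchy--Schwarz inequality and the divisor bound now yield
\[
\sum_{Q\leq q<2Q}\frac{\tau(q)^3}{q}\|T_qf\|_2
\lesssim\Big(\sum_{Q\leq q<2Q}\frac{\tau(q)^8}{q^2}\Big)^{1/2}N^{1/2}\|f\|_2
\lesssim Q^{1/r-1/2}N^{1/2}\|f\|_2.
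\]
Since $r\geq3$, the sum over $Q=2^sN$ is $\lesssim N^{1/r}\|f\|_2$.

\subsection{Small denominator terms $q<N$}
Lemma~\ref{integers} applies to each dilate $dV$. Hence, by \eqref{pointwise} and the divisor bound,
\[
\sum_{q<N}\frac{\tau(q)^3}{q}\|T_qf\|_2\lesssim N^{2/r}\sum_{q<N}\frac{\tau(q)^4}{q}\,\|f\|_2\lesssim N^{3/r}\|f\|_2.
\]
This proves \eqref{goal}, and with it Theorem~\ref{main}. \qed

\appendix

\section{Sieve argument}\label{app:sieve}

\begin{proof}[Proof of Lemma \ref{sieve}]
In this proof $a,b,d,q$ are squarefree positive integers. Put
\[
h_q=\frac{\mu(q)}{\varphi(q)}\,c_q,\qquad G=\sum_{d\leq R}\frac1{\varphi(d)},\qquad\nu_R=\frac1G\Big(\sum_{a\leq R}h_a\Big)^2.
\]
We have $h_q=\prod_{p\mid q}h_p$, where $h_p(n)$ equals $-1$ if $p\mid n$ and $1/(p-1)$ otherwise. Thus $\nu_R\geq0$, and $\nu_R(p)=G$ for every prime $p>R$. Moreover, $1/\varphi(d)$ is the sum of $1/n$ over the positive integers $n$ with the same prime factors as $d$. Therefore $G\geq\sum_{n\leq R}1/n\geq\log R$.

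Checking the two values of $h_p$ gives
\[
h_p^2=\frac1{p-1}-\frac{p-2}{p-1}\,h_p.
\]
Applying this at the primes dividing both $a$ and $b$, we find
\[
h_ah_b=\sum_{d\mid\gcd(a,b)}\frac{\theta_{a,b,d}}{\varphi(d)}\,h_{\operatorname{lcm}(a,b)/d}
\qquad\text{with}\qquad|\theta_{a,b,d}|\leq1.
\]
Sum over $a,b\leq R$. Given $d\leq R$ and $q=\operatorname{lcm}(a,b)/d\leq R^2$, both $a/d$ and $b/d$ divide $q$, so there are at most $\tau(q)^2$ pairs $(a,b)$. The coefficient of $h_q$ in $\nu_R$ is thus at most $G^{-1}\sum_{d\leq R}\tau(q)^2/\varphi(d)=\tau(q)^2$ in absolute value. The lemma follows, because $q/\varphi(q)=\prod_{p\mid q}p/(p-1)\leq\tau(q)$.
\end{proof}

\section{Proof of Lemma \ref{integers}}\label{app:integers}

In both $\Z$ and $\Z^2$ we write
\[
P(x,v,L)=\{x+nv:\ n\in\Z,\ |n|\leq L\}.
\]
We first show that long progressions in $\Z$ with distinct centres and small differences cannot pile up much.

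\begin{lemma}\label{count}
Let $X\subseteq\Z$ be finite. For each $x\in X$ let $P_x=P(x,d_x,L_x)$, where $d_x\in\{1,\dots,N\}$ and $L_x\geq N^r$. Then $F=\sum_{x\in X}L_x^{-1}\one_{P_x}$ satisfies $\|F\|_r^r\lesssim N|X|$.
\end{lemma}

\begin{proof}
Let $D=\max_{m\leq N^r}\tau(m)$, so that $D\lesssim N^{1/r}$. It suffices to prove, by induction on $t=1,\dots,r$, that $\|F\|_t^t\lesssim D^{t-1}|X|$ for all such families. The case $t=1$ holds because $|P_x|\leq3L_x$.

Let $t<r$, and let $P_x^*$ and $F^*$ be obtained from $P_x$ and $F$ by doubling every $L_x$. Given $x_1,\dots,x_t\in X$, put
\[
I=\bigcap_iP_{x_i},\qquad I^*=\bigcap_iP^*_{x_i},\qquad m=\operatorname{lcm}(d_{x_1},\dots,d_{x_t}),\qquad\rho=\min_i d_{x_i}L_{x_i},
\]
and note that $m\leq N^r\leq\rho$. We claim that
\begin{equation}\label{claim}
\sum_{x\in X:\ d_xL_x\leq\rho}\frac{|P_x\cap I|}{L_x}\leq21D\,|I^*|.
\end{equation}
We may assume that $I$ contains a point $y$. Then
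\[
I\subseteq(y+m\Z)\cap[y-2\rho,y+2\rho],\qquad I^*\supseteq(y+m\Z)\cap[y-\rho,y+\rho],
\]
and in particular $|I^*|\geq\rho/m$. Sort the non-zero terms of \eqref{claim} according to $g=\gcd(d_x,m)$, which takes at most $D$ values. If $P_x$ meets $I$, then $x\equiv y\pmod g$ and $|x-y|\leq3\rho$. So each $g$ accounts for at most $7\rho/g$ terms. For each of them, the integers $n$ with $x+nd_x\equiv y\pmod m$ form one class modulo $m/g$. As $L_x\geq m$, this gives $|P_x\cap I|/L_x\leq3g/m$. The sum in \eqref{claim} is therefore at most $21D\rho/m$, as claimed.

Now expand $F^{t+1}$, and in each product single out a factor for which $d_xL_x$ is least. By \eqref{claim},
\[
\|F\|_{t+1}^{t+1}\leq(t+1)\sum_{x_1,\dots,x_t\in X}\frac{21D\,|P^*_{x_1}\cap\dots\cap P^*_{x_t}|}{L_{x_1}\cdots L_{x_t}}
=21(t+1)2^tD\,\|F^*\|_t^t.
\]
The induction hypothesis for $F^*$ completes the step.
\end{proof}

\begin{proof}[Proof of Lemma \ref{integers}]
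Let $u_j=(1,j)$ and $U=\{u_1,\dots,u_N\}$. On each coset of $a\Z\times b\Z$, identified with $\Z^2$, the operator $M_W$ acts as $M_U$. It is therefore enough to treat $M_U$. We begin with the weak type bound
\begin{equation}\label{weak}
|\{M_Uf>\lambda\}|\lesssim N^{2/r}\lambda^{-2}\|f\|_2^2,\qquad\lambda>0.
\end{equation}

Let $X$ be a finite subset of $\{M_Uf>\lambda\}$. For each $x\in X$ choose a segment $S_x=P(x,u_{j_x},L_x)$ with $L_x\geq N^r$ and $\sum_{z\in S_x}|f(z)|>\lambda L_x$. Setting $H=\sum_{x\in X}L_x^{-1}\one_{S_x}$, we have $\lambda|X|\leq\|f\|_2\|H\|_2$. So \eqref{weak} will follow from $\|H\|_2^2\lesssim N^{2/r}|X|$.

For $1\leq j\leq N$ we project each segment, along $u_j$, onto the vertical line through its centre. Accordingly we define
\[
P_{y,j}=P\big(y,(0,j_y-j),L_y\big),\qquad
F_j=3\cdot\one_X+\sum_{y\in X:\ j_y\neq j}L_y^{-1}\one_{P_{y,j}}.
\]
Lemma~\ref{count}, applied on each vertical line with the differences $|j_y-j|$, gives
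\begin{equation}\label{Fj}
\|F_j\|_r^r\lesssim N|X|.
\end{equation}

Let $x,y\in X$ with $L_y\leq L_x$, and write $j=j_x$ and $S_x^*=P(x,u_j,2L_x)$. A common point $x+nu_j=y+n'u_{j_y}$ of $S_x$ and $S_y$ produces the common point
\[
x+(n-n')u_j=y+n'(0,j_y-j)
\]
of $S_x^*$ and $P_{y,j}$. If $j_y\neq j$, the two segments meet at most once, so $|S_x\cap S_y|\leq|S_x^*\cap P_{y,j}|$. If $j_y=j$, the point produced is $y$, so $|S_x\cap S_y|\leq3L_y\one_{S_x^*}(y)$. Summing over $y$, we get
\[
\sum_{y\in X:\ L_y\leq L_x}\frac{|S_x\cap S_y|}{L_xL_y}\leq\frac1{L_x}\sum_{z\in S_x^*}F_j(z)\leq2M_{u_j}F_j(x).
\]
By symmetry in $x$ and $y$, H\"older's inequality, the $\ell^r$ bound for $M_{u_j}$, and \eqref{Fj},
\[
\|H\|_2^2\leq4\sum_{x\in X}\max_jM_{u_j}F_j(x)
\leq4|X|^{1-1/r}\Big(\sum_{j=1}^N\|M_{u_j}F_j\|_r^r\Big)^{1/r}\lesssim N^{2/r}|X|.
\]
This proves \eqref{weak}.

To pass to the strong bound, cut $f$ into three parts at the heights $|f|=\lambda/9$ and $|f|=N\lambda$. The maximal function of the lowest part is at most $\lambda/3$. For the middle part we use \eqref{weak}, and for the highest we add the weak $(1,1)$ bounds of the $N$ operators $M_{u_j}$. Thus
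\[
|\{M_Uf>\lambda\}|\lesssim\frac{N^{2/r}}{\lambda^2}\sum_{x:\ \lambda/9<|f(x)|\leq N\lambda}|f(x)|^2+\frac N\lambda\sum_{x:\ |f(x)|>N\lambda}|f(x)|.
\]
Multiplying by $2\lambda$ and integrating over $\lambda>0$, we obtain
\[
\|M_Uf\|_2^2\lesssim\big(N^{2/r}\log(9N)+1\big)\|f\|_2^2\lesssim N^{4/r}\|f\|_2^2.\qedhere
\]
\end{proof}

\end{document}
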